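\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Cc}{C_c^\infty(\Omega)}
\newcommand{\Lloc}{L^1_{\rm loc}(\Omega)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$\quad\emph{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

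\begin{document}

\title[A monotonicity formula for unbounded damping]
{A monotonicity formula for the wave equation with unbounded damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L05, 35B40, 47D06}
\keywords{damped wave equation, unbounded damping, Lyapunov functional,
polynomial decay}

\begin{abstract}
Arnal, Gerhat, Royer and Siegl obtained polynomial decay rates for the wave
equation with uniformly positive, locally integrable damping by analysing the
resolvent of the generator. We derive all of their rates from the monotonicity
of one sum of four squares, with no spectral analysis. The argument also shows
that the improved rates for growing damping hold on every open set, and that
growth in one direction suffices.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Omega\subset\R^d$, $d\ge1$, be a non-empty open set. This note concerns
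the large time behavior of the mild solution of
\begin{equation}\label{dwe}
\left\{
\begin{aligned}
\partial_{tt}u+a\,\partial_tu-\Delta u+qu&=0
   &&\text{in }(0,\infty)\times\Omega,\\
u&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
(u(0),\partial_tu(0))&=F=(f,g).
\end{aligned}
\right.
\end{equation}
Our standing assumption on the coefficients is
\begin{equation}\label{asm}
a,q\in\Lloc,\qquad q\ge0,\qquad a\ge a_0>0\quad\text{a.e.\ in }\Omega,
\end{equation}
with a constant $a_0$. The purpose is to give a short proof of the decay theorem
of Arnal, Gerhat, Royer and Siegl \cite[Thm.~1.2]{AGRS}.

\subsection*{Main results}

Write $\|\cdot\|$ for the norm of $L^2(\Omega)$. The energy space is
$\cH=\cW\oplus L^2(\Omega)$, where $\cW$ denotes the completion of $\Cc$ for
\[
\|\varphi\|_\cW^2=\|\nabla\varphi\|^2+\|q^{\frac12}\varphi\|^2.
\]
As in \cite{AGRS}, the initial data are taken from
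\begin{gather*}
\cK=\big\{(f,g)\in\big(H^1_0(\Omega)\cap\Dom(q^{\frac12})\big)\times L^2(\Omega)
\,:\,af\in\Lloc,\ af+g\in\cW^*\big\},\\
\|(f,g)\|_\cK^2=\|(f,g)\|_\cH^2+\|f\|^2+\|af+g\|_{\cW^*}^2 .
\end{gather*}
The last condition in $\cK$ asks that
$\varphi\mapsto\int_\Omega(af+g)\overline\varphi$ be bounded on $\Cc$ for the
norm of $\cW$.

\begin{theorem}\label{thm:main}
Assume \eqref{asm}. There is a constant $C$, depending only on $a_0$, such that
for all $F\in\cK$ and $t\ge0$ the solution of \eqref{dwe} satisfies
\begin{align}
\|\nabla u(t)\|+\|q^{\frac12}u(t)\|&\le C\|F\|_\cK\,\jt^{-1},\label{est.W}\\
\|\partial_tu(t)\|&\le C\|F\|_\cK\,\jt^{-\frac32},\label{est.v}\\
\|a^{\frac12}u(t)\|+\|u(t)\|&\le C\|F\|_\cK\,\jt^{-\frac12}.\label{est.u}
\end{align}
Suppose in addition that, for some $c,\beta>0$,
\begin{equation}\label{growth}
a(x)\ge c|x_1|^\beta\quad\text{a.e.\ in }\Omega.
\end{equation}
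Then, with $C$ depending only on $a_0$, $c$ and $\beta$,
\begin{align}
\|\partial_tu(t)\|&\le C\|F\|_\cK\,\jt^{-\frac32-\frac{\beta}{2(2+\beta)}},
\label{est.v.beta}\\
\|u(t)\|&\le C\|F\|_\cK\,\jt^{-\frac12-\frac{\beta}{2(2+\beta)}}.
\label{est.u.beta}
\end{align}
\end{theorem}

This contains \cite[Thm.~1.2]{AGRS}. There, the last two estimates are stated
for an exterior domain and $a(x)\ge c\langle x\rangle^\beta$, which is a special
case of \eqref{growth}.

\subsection*{Strategy}

For $F\in\cK$, the solution $u$ is the time derivative of another finite energy
solution $w$. With $s=t+2/a_0$, the functional
\[
L=2\|w\|_\cW^2+\|u+s\,\partial_tu\|^2+s\|a^{\frac12}u\|^2+s^2\|u\|_\cW^2
\]
obeys, for regular data, the identity
\[
L'=-3\|a^{\frac12}u\|^2-2s\int_\Omega(sa-2)|\partial_tu|^2\,\dd x\le0 .
\]
Estimates \eqref{est.W} and \eqref{est.u} can be read off from $L(t)\le L(0)$,
and \eqref{est.u.beta} follows from them by interpolation.

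For the velocity, one would like to apply the same argument to $\partial_tu$,
but the data are not regular enough. We use instead that the velocity of
\emph{any} finite energy solution has the form $y-\partial_ty$, where $y$ is a
solution for which $L$ is finite. It therefore decays at the rate already found
for $\|u(t)\|$. Restarting the evolution at time $t/2$, when the energy norm is
of order $t^{-1}$, gains the remaining power of $t$.

\subsection*{Literature}

The semigroup for unbounded damping was constructed by Freitas, Siegl and Tretter
\cite{FST}, and for locally integrable coefficients by Gerhat \cite{Ger}.
Sobajima and Wakasugi \cite{SW} proved decay for growing damping and compactly
supported data. The space $\cK$, its identification with the range of the
generator and the five estimates above are due to \cite{AGRS}, where
\eqref{est.W}--\eqref{est.u} are also shown to be sharp. The proof given there is
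the only earlier one that we know.

In method, the closest work is that of Ikehata and Takeda \cite{IT}. They treat
$\Omega=\R^d$ with $d\ge3$, $q=0$, continuous $a$ and integrable data, and obtain
the rate $t^{-1/2}$ for $\|u\|$ and $t^{-1}$ for $\|\nabla u\|+\|\partial_tu\|$.
They use a time primitive of $u$, an idea going back to Morawetz \cite{Mor} and
to Ikehata and Matsuyama \cite{IM}, followed by a chain of multiplier estimates.
Our $L$ combines the same multipliers. Its shape is borrowed from the Lyapunov
function of Su, Boyd and Cand\`es \cite{SBC} for the differential equation behind
Nesterov's method.

The other tools are also classical. The truncation in Lemma~\ref{lem:range}
follows Brezis and Browder \cite{BB}, and Lemma~\ref{lem:interp} is an elementary
inequality of Caffarelli--Kohn--Nirenberg type \cite{CKN}. Data of the form
$\cA(I-\cA)^{-1}G$, where $\cA$ is the generator, are standard in the decay
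theory of semigroups \cite{BCT}. See also Sobajima \cite{Sob} for the use of
auxiliary solutions and their time derivatives in the case of constant damping.

\subsection*{Plan of the paper}

Section~\ref{sec:gen} describes the generator and constructs the primitive.
Section~\ref{sec:mono} contains the monotonicity formula, and
Section~\ref{sec:decay} the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:comp} compares the argument with \cite{AGRS} and \cite{IT}.
The one result on \eqref{dwe} that we quote is well-posedness, and
Appendix~\ref{app} reproves it.

\subsection*{Notation}

Functions are complex-valued and inner products are linear in the first argument.
We write $\ip{\cdot}{\cdot}$ for the inner product of $L^2(\Omega)$, and put
$\ip{\varphi}{\psi}_a=\ip{a^{1/2}\varphi}{a^{1/2}\psi}$,
$\|\varphi\|_a=\|a^{1/2}\varphi\|$ and $\jt=(1+t^2)^{1/2}$. The projection of
$\cH$ onto its second component is $\Pi_2$. Constants hidden in $\ls$ depend only
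on $a_0$, and also on $c,\beta$ when \eqref{growth} is used.

\section{The generator and the primitive of a solution}\label{sec:gen}

\subsection{Definition of the solution}

Consider the Hilbert space
\[
\cD=H^1_0(\Omega)\cap\Dom(q^{\frac12})\cap\Dom(a^{\frac12}),\qquad
\|\varphi\|_\cD^2=\|\varphi\|_\cW^2+\|\varphi\|_a^2+\|\varphi\|^2 .
\]
The generator $\cA(w,u)=(u,(\Delta-q)w-au)$ is understood in the weak sense.
That is, $V=(w,u)\in\Dom(\cA)$ and $\cA V=(u,v)$ if and only if
$(w,u,v)\in\cW\times\cD\times L^2(\Omega)$ and
\begin{equation}\label{weak}
\ip{v}{\varphi}+\ip{u}{\varphi}_a+\ip{w}{\varphi}_\cW=0,\qquad\varphi\in\cD .
\end{equation}

\begin{proposition}[{\cite[Sec.~4, in particular Thm.~4.2]{Ger}}]\label{prop:gen}
The space $\Cc$ is dense in $\cD$, and $\cD$ is continuously embedded in $\cW$.
The operator $\cA$ generates a strongly continuous contraction semigroup on
$\cH$.
\end{proposition}

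The mild solution of \eqref{dwe} is defined by
$(u(t),\partial_tu(t))=\e^{t\cA}F$, exactly as in \cite{AGRS}. We equip
$\Dom(\cA)$ with the graph norm $\|V\|_\cA^2=\|V\|_\cH^2+\|\cA V\|_\cH^2$.
The choice $\varphi=u$ in \eqref{weak} gives
\begin{equation}\label{diss}
\|u\|_a^2=-\Re\ip{\cA V}{V}_\cH\le\|V\|_\cA^2 .
\end{equation}
Consequently,
\begin{equation}\label{graph}
\|w\|_\cW+\|u\|_\cD+\|v\|\ls\|V\|_\cA
\qquad\text{and}\qquad
\|V\|_\cA\le\|V-\cA V\|_\cH .
\end{equation}

\subsection{Initial data in \texorpdfstring{$\cK$}{K}}

The next statement is part of \cite[Prop.~2.6]{AGRS}. We prove it by truncation
rather than by Kato's inequality.

\begin{lemma}\label{lem:range}
Every $F\in\cK$ can be written as $F=\cA V$ with $V\in\Dom(\cA)$ and
$\|V\|_\cA=\|F\|_\cK$.
\end{lemma}

\begin{proof}
Let $F=(f,g)$. We first check that $f\in\cD$. Since $af+g\in\cW^*$ and
$g\in L^2(\Omega)$,
\begin{equation}\label{af}
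\Big|\int_\Omega af\,\overline\psi\,\dd x\Big|
\le\|F\|_\cK\big(\|\psi\|_\cW+\|\psi\|\big),\qquad\psi\in\Cc .
\end{equation}
This extends to every bounded $\psi\in H^1(\Omega)$ with compact support in
$\Omega$. Indeed, the mollifications of $\psi$ converge in $H^1$ and boundedly
a.e., with supports in a fixed compact set, and $af,q\in\Lloc$.

Let $h$ be $\Re f$ or $\Im f$. Choose real $\varphi_n\in\Cc$ converging to $h$ in
$H^1$ and a.e., and set
\begin{equation}\label{trunc}
\psi_n=\max\big\{-|\varphi_n|,\,\min\{h,|\varphi_n|\}\big\}.
\end{equation}
These are bounded, compactly supported $H^1$ functions, and a.e.\ we have
\[
\psi_n\to h,\qquad h\psi_n\ge0,\qquad|\psi_n|\le|h|,\qquad
|\nabla\psi_n|\le|\nabla h|+|\nabla\varphi_n| .
\]
In particular $\|\psi_n\|_\cW+\|\psi_n\|$ is bounded. By Fatou's lemma and
\eqref{af},
\[
\int_\Omega ah^2\,\dd x\le\liminf_{n\to\infty}\int_\Omega ah\psi_n\,\dd x
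\le\sup_n\Big|\int_\Omega af\psi_n\,\dd x\Big|<\infty .
\]
Hence $f\in\cD$.

The Riesz theorem provides $w_0\in\cW$ with $\|w_0\|_\cW=\|af+g\|_{\cW^*}$ and
\[
\ip{g}{\varphi}+\ip{f}{\varphi}_a+\ip{w_0}{\varphi}_\cW=0
\]
for all $\varphi\in\Cc$, hence by density for all $\varphi\in\cD$. So
$V=(w_0,f)$ has the required properties.
\end{proof}

\section{The monotonicity formula}\label{sec:mono}

For $V\in\Dom(\cA)$ we have $\e^{t\cA}\cA V=\cA\e^{t\cA}V$, so we may write
\begin{equation}\label{wuv}
\e^{t\cA}V=(w(t),u(t)),\qquad\e^{t\cA}\cA V=(u(t),v(t)).
\end{equation}
Here $w'=u$ and $u'=v$, and \eqref{weak} holds at each time.

\begin{proposition}\label{prop:mono}
Let $V\in\Dom(\cA)$, let $w,u,v$ be given by \eqref{wuv}, and set $s=t+2/a_0$.
Then
\[
L(t)=2\|w\|_\cW^2+\|u+sv\|^2+s\|u\|_a^2+s^2\|u\|_\cW^2
\]
is non-increasing for $t\ge0$, and
\begin{equation}\label{basic}
\|u(t)\|_\cW+\|v(t)\|\ls\jt^{-1}\|V\|_\cA,\qquad
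\|u(t)\|_a+\|u(t)\|\ls\jt^{-\frac12}\|V\|_\cA .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{graph}, for fixed $t$ the number $L(t)$ depends continuously on
$V\in\Dom(\cA)$. As $\Dom(\cA^2)$ is dense in $\Dom(\cA)$, it suffices to prove
monotonicity for $V\in\Dom(\cA^2)$. In that case $t\mapsto\e^{t\cA}V$ is $C^1$
with values in $\Dom(\cA)$, so $(w,u,v)$ is $C^1$ with values in
$\cW\times\cD\times L^2(\Omega)$, again by \eqref{graph}. We can thus
differentiate \eqref{weak} and obtain
\begin{equation}\label{weak2}
\ip{v'}{\varphi}+\ip{v}{\varphi}_a+\ip{u}{\varphi}_\cW=0,\qquad\varphi\in\cD .
\end{equation}

Put $z=u+sv\in\cD$, so that $z'=2v+sv'$. We use \eqref{weak} with $\varphi=u$ in
the first line below, and \eqref{weak2} with $\varphi=z$ in the second:
\begin{align*}
\big(2\|w\|_\cW^2\big)'&=-4\Re\ip{v}{u}-4\|u\|_a^2,\\
\big(\|z\|^2\big)'&=4\Re\ip{v}{u}+4s\|v\|^2-2s\Re\ip{v}{z}_a-2s\Re\ip{u}{z}_\cW,\\
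\big(s\|u\|_a^2\big)'&=\|u\|_a^2+2s\Re\ip{v}{z}_a-2s^2\|v\|_a^2,\\
\big(s^2\|u\|_\cW^2\big)'&=2s\Re\ip{u}{z}_\cW .
\end{align*}
All mixed terms cancel in the sum. Since $sa\ge2$, we are left with
\[
L'=-3\|u\|_a^2-2s\big(s\|v\|_a^2-2\|v\|^2\big)\le0 .
\]

It follows that $L(t)\le L(0)\ls\|V\|_\cA^2$ for every $V\in\Dom(\cA)$. The last
two terms of $L$, together with $a_0\|u\|^2\le\|u\|_a^2$ and $\jt\ls s$, give the
bounds for $u$ in \eqref{basic}. Finally,
$s\|v\|\le\|u+sv\|+\|u\|\ls\|V\|_\cA$.
\end{proof}

\section{Time decay}\label{sec:decay}

The growth assumption enters only through the following inequality.

\begin{lemma}\label{lem:interp}
If \eqref{growth} holds, then
\[
\|\varphi\|^2\le4R^2\|\nabla\varphi\|^2+2c^{-1}R^{-\beta}\|\varphi\|_a^2,
\qquad\varphi\in\cD,\quad R>0 .
\]
\end{lemma}

\begin{proof}
By density we may take $\varphi\in\Cc$, extended by zero to $\R^d$. Let
$\chi(x)=\max\{-R,\min\{x_1,R\}\}$. An integration by parts in $x_1$ gives
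\[
\int_{|x_1|<R}|\varphi|^2\,\dd x
=-2\Re\int_{\R^d}\chi\,\overline\varphi\,\partial_1\varphi\,\dd x
\le\tfrac12\|\varphi\|^2+2R^2\|\nabla\varphi\|^2 .
\]
The integral of $|\varphi|^2$ over $\{|x_1|\ge R\}$ is at most
$c^{-1}R^{-\beta}\|\varphi\|_a^2$. Add the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat both parts at once by setting $\theta=\frac12$ in general, and
\[
\theta=\frac{1+\beta}{2+\beta}=\frac12+\frac{\beta}{2(2+\beta)}
\]
under \eqref{growth}. In either case $\theta<1$.

\step{The solution and its gradient.}
For every $V\in\Dom(\cA)$, the function $u$ in \eqref{wuv} satisfies
\begin{equation}\label{L2}
\|u(t)\|\ls\jt^{-\theta}\|V\|_\cA .
\end{equation}
For $\theta=\frac12$ this is part of \eqref{basic}. Under \eqref{growth}, insert
\eqref{basic} in Lemma~\ref{lem:interp} and choose $R=\jt^{1/(2+\beta)}$, for
which $R^2\jt^{-2}=R^{-\beta}\jt^{-1}=\jt^{-2\theta}$.

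Given $F\in\cK$, take $V$ from Lemma~\ref{lem:range}. Then $(u,v)=\e^{t\cA}F$, so
$u$ solves \eqref{dwe}. Hence \eqref{basic} and \eqref{L2} yield \eqref{est.W},
\eqref{est.u} and \eqref{est.u.beta}, as well as
\begin{equation}\label{energy}
\|\e^{t\cA}F\|_\cH\ls\jt^{-1}\|F\|_\cK .
\end{equation}

\step{The velocity for data in $\cH$.}
Let $G\in\cH$ be arbitrary, and now take $V=(I-\cA)^{-1}G$. Then $G=V-\cA V$, and
$\|V\|_\cA\le\|G\|_\cH$ by \eqref{graph}. With $u,v$ associated to this $V$ by
\eqref{wuv}, we have $\Pi_2\e^{t\cA}G=u(t)-v(t)$. By \eqref{L2} and
\eqref{basic},
\begin{equation}\label{velocity}
\|\Pi_2\e^{t\cA}G\|\le\|u(t)\|+\|v(t)\|\ls\jt^{-\theta}\|G\|_\cH .
\end{equation}

\step{The velocity for data in $\cK$.}
Apply \eqref{velocity} at time $t/2$ to $G=\e^{t\cA/2}F$, and then use
\eqref{energy}:
\[
\|\Pi_2\e^{t\cA}F\|\ls\jt^{-\theta}\|\e^{t\cA/2}F\|_\cH
\ls\jt^{-1-\theta}\|F\|_\cK .
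\]
This proves \eqref{est.v} and \eqref{est.v.beta}.
\end{proof}

\section{Comparison with the earlier proofs}\label{sec:comp}

The proof in \cite{AGRS} has three main parts. The resolvent is estimated near
zero through its Schur complement, using Neumann bracketing and asymptotic
perturbation theory \cite[Sec.~3]{AGRS}. It is estimated separately at high
frequencies \cite[Sec.~4]{AGRS}. A contour integration theorem, applied to the
semigroup restricted to $\cK$, then turns these bounds into time decay
\cite[Sec.~5]{AGRS}. Proposition~\ref{prop:mono} and Section~\ref{sec:decay}
replace all three parts. On the other hand, the spectral method also covers
certain dampings which are not bounded below \cite[Sec.~7]{AGRS}. Those results
lie outside Theorem~\ref{thm:main}, and our argument does not give them, since
the sign of $L'$ depends on $a\ge a_0$.

The primitive used in \cite{IT} is $w(t)-w(0)$, which solves the equation with
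source term $af+g$. Starting it from $w_0$ removes the source, so that the
multiplier estimates merge into one identity. The rates \eqref{est.v},
\eqref{est.v.beta} and \eqref{est.u.beta} are not obtained in \cite{IT}. The
first two rest on \eqref{velocity}, which may be of independent interest: under
\eqref{asm}, the kinetic energy is $O(t^{-1})$ uniformly on bounded subsets of
$\cH$, although the total energy in general has no such uniform rate
\cite[Rem.~5.1]{AGRS}.

\appendix

\section{Well-posedness}\label{app}

We include the standard proof of the quoted Proposition~\ref{prop:gen}.

\step{Density.}
Let $h\in\cD$ be real and define $\psi_n$ by \eqref{trunc}. Each $\psi_n$ is the
limit in $\cD$ of its mollifications, because $a,q\in\Lloc$. The sequence
$(\psi_n)$ is bounded in $\cD$ and tends to $h$ in $L^2(\Omega)$, so it tends to
$h$ weakly in $\cD$. Closed subspaces are weakly closed, and therefore $\Cc$ is
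dense in $\cD$. The identity on $\Cc$ thus extends to a norm non-increasing map
$\cD\to\cW$. It is injective, since a function in $H^1_0(\Omega)$ with zero
gradient vanishes.

\step{Generation.}
By \eqref{diss}, $\cA$ is dissipative. Given $(f,g)\in\cH$, the Riesz theorem
yields $u\in\cD$ such that
\[
\ip{u}{\varphi}_\cD=\ip{g}{\varphi}-\ip{f}{\varphi}_\cW,\qquad\varphi\in\cD .
\]
Then \eqref{weak} holds with $w=u+f$ and $v=u-g$, which means that
$(I-\cA)(w,u)=(f,g)$. By the Lumer--Phillips theorem \cite[Sec.~II.3]{EN}, a
dissipative operator $\cA$ in a Hilbert space with $I-\cA$ surjective is densely
defined and generates a strongly continuous contraction semigroup. \qed

\end{document}
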